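\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Cur}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{The Lagrangian structure of the Vlasov-Poisson system:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ambrosio, Colombo, and Figalli proved that bounded or renormalized solutions of the
Vlasov-Poisson system are transported by a maximal flow, in any dimension and with no assumption
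on the energy. We give a short proof which needs only the Cauchy-Lipschitz theory and basic
measure theory. A pointwise inequality for the Coulomb kernel yields a stability estimate for
flows, which we apply to the smooth flows carrying the mollifications of a solution bounded away
from zero. The constant solution produces the maximal flow, and a general solution produces the
transport identity. Singular integrals, the superposition principle, and the local DiPerna-Lions
theory are not used.
\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless cloud of charged or gravitating particles in $\R^d$ is modelled by the
Vlasov-Poisson system
\begin{equation}\label{eq:VP}
\begin{cases}
\partial_t f_t+v\cdot\nabla_x f_t+E_t\cdot\nabla_v f_t=0,\\[1mm]
\displaystyle E_t=\sigma c_d\,K\ast\rho_t,\qquad \rho_t(x)=\int_{\R^d}f_t(x,v)\,dv,\qquad
K(x)=\frac{x}{|x|^d}.
\end{cases}
\end{equation}
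The unknown $f_t(x,v)\ge0$ is the density in position and velocity, $c_d>0$ normalizes the
kernel, and $\sigma$ equals $1$ for repulsive forces and $-1$ for attractive ones.

In three dimensions, regular data give rise to global classical solutions \cite{Pf,LP}. For
rougher data one has the weak solutions of Arsen'ev \cite{Ar} and the renormalized solutions of
DiPerna and Lions \cite{DL88}. A classical solution is constant along the integral curves of
$b_t(x,v):=(v,E_t(x))$, and one would like to know that the others are too. There are two
obstacles. If $\rho_t$ is only integrable, $E_t$ need not have bounded variation, so
\cite{DL89,Bo,Am} do not apply. Moreover, integral curves may reach infinity in finite time.
Bohun, Bouchut, and Crippa \cite{BBC1,BBC2} dealt with the first obstacle and constructed
Lagrangian solutions of finite energy. Ambrosio, Colombo, and Figalli
\cite[Theorem 2.2]{ACF} dealt with both, and proved that \emph{every} bounded or renormalized
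solution is Lagrangian. Their theory has since been applied to domains with boundary, to
relativistic systems, and to the ionic model \cite{FR,BM,CKS}.

The proof in \cite{ACF} has four components: the theory of Maximal Regular Flows of \cite{ACF0};
a uniqueness theorem based on weak-type bounds for maximal functions of singular integrals
\cite{BC}; an extension of the superposition principle, obtained by projecting onto a sphere; and
an analysis of generalized flows and their disintegrations, which leads to renormalization. The
purpose of this note is to prove the theorem without any of them. We use three observations.

\begin{itemize}
\item[(i)] The difference quotients of $E_t$ at scales above $\delta$ are controlled by a
function whose local $L^1$ norm is $O(\log(1/\delta))$. This follows from the mean value theorem
for $K$, with no use of cancellations. Since the dynamics is of second order, it suffices for a
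local stability estimate for flows.

\item[(ii)] Constants solve the linear equation, so a bounded solution $u$ can be normalized to
satisfy $1\le u\le2$. Its mollification is then carried by a smooth global flow which compresses
volumes by a factor at most $2$, and (i) applies to this flow. For $u\equiv1$ the smooth flows
form a Cauchy sequence, whose limit is the Maximal Regular Flow. For any other $u$ they have the
same limit, and so $u$ is transported by it.

\item[(iii)] Once $f$ is known to be constant along trajectories, a measure on curves
representing it can be written down explicitly. Renormalization follows by Fubini's theorem.
\end{itemize}

Several ingredients are borrowed. Comparing flows through the logarithm of their distance is the
method of Crippa and De Lellis \cite{CDL}. Its anisotropic form is due to \cite{BBC1}, which is
the closest precedent for (i) and is also followed in \cite{ACF}. We weight positions by
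$\sqrt{\log(1/\delta)}$ as Lazarovici and Pickl do in the mean-field limit \cite{LaP}, and
pointwise bounds on differences of $K$ are customary in that subject, see \cite{HJ}. The
mollified velocity in (ii) is the one from the usual proof of the superposition principle
\cite[Chapter 8]{AGS}, and adding a constant to make a solution positive is a familiar device.
In (iii) we use the greedy colouring of intervals. Our contribution is to combine these so that
a single estimate gives both the flow and the behaviour of all bounded solutions. Uniqueness of
the flow alone is not known to give the latter, see the discussion in \cite{DF}.

Section~\ref{sec:statement} contains the definitions and the statement. In Section~\ref{sec:VP}
we deduce the theorem from two linear results, which are proved in Sections~\ref{sec:flow}
and~\ref{sec:curves}.

\section{Statement of the result}\label{sec:statement}

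Fix $d\ge1$ and $T>0$. We write $z=(x,v)$, $\Leb$ for the Lebesgue measure on $\R^{2d}$, $B_R$
for the open ball centred at the origin, and $[s,t]$ for the closed interval with endpoints $s$
and $t$, in either order. Local integrability in $(t,z)$ means integrability on each
$(0,T)\times B_R$, and weak continuity in time is meant in duality with $C_c(\R^{2d})$.

Since $\div b_t=0$, the first equation in \eqref{eq:VP} is the continuity equation
\begin{equation}\label{eq:CE}
\partial_t u_t+\div(b_tu_t)=0 .
\end{equation}
A bounded function $u$ is a \emph{distributional solution} starting from $u_0$ if
\begin{equation}\label{eq:weak}
\int\phi_0u_0\,dz+\int_0^T\!\!\int(\partial_t\phi_t+b_t\cdot\nabla\phi_t)\,u_t\,dz\,dt=0
\qquad\forall\,\phi\in C^1_c([0,T)\times\R^{2d}).
\end{equation}
A function $f$ is a \emph{renormalized solution} if $\beta(f)$ is a distributional solution
starting from $\beta(f_0)$ for every bounded $\beta\in C^1(\R)$.

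To allow for blow-up, let $\Cur$ be the space of continuous curves from $[0,T]$ to the one-point
compactification $\R^{2d}\cup\{\infty\}$, and let $e_t(\gamma):=\gamma(t)$. Functions on
$\R^{2d}$ with bounded support are set equal to $0$ at $\infty$. A curve $\gamma\in\Cur$ is a
\emph{trajectory} of a vector field $c$ if its \emph{lifespan} $\{t:\gamma(t)\ne\infty\}$ is an
interval, on which $\gamma$ is locally absolutely continuous and $\dot\gamma=c_t(\gamma)$ a.e.

\begin{definition}[Maximal Regular Flow]\label{def:flow}
A Borel map $X_s:\R^{2d}\to\Cur$, $z\mapsto X_s(\cdot,z)$, is a Maximal Regular Flow of $c$
starting at time $s$ if, for a.e.\ $z$, the curve $X_s(\cdot,z)$ is a trajectory of $c$ with
$X_s(s,z)=z$, and if for some constant $L$
\begin{equation}\label{eq:compr}
\Leb(\{z:X_s(t,z)\in A\})\le L\,\Leb(A)
\qquad\text{for all $t\in[0,T]$ and all Borel sets $A\subset\R^{2d}$.}
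\end{equation}
We set $A_{s,t}:=\{z:X_s(t,z)\neq\infty\}$.
\end{definition}

This is \cite[Definition 4.2]{ACF}, with each curve extended by $\infty$ outside its interval of
existence. The blow-up condition imposed there amounts to the continuity of the extended curve.
Given such flows for all $s$, the next definition includes \cite[Definition 4.6]{ACF}.

\begin{definition}[Lagrangian representation]\label{def:repr}
A nonnegative Borel measure $\eta$ on $\Cur$ is a Lagrangian representation of $g$ if, for every
$s\in[0,T]$, we have $((e_s)_\#\eta)\res\R^{2d}=g_s\Leb$, and $\eta$-a.e.\ curve $\gamma$ with
$\gamma(s)\ne\infty$ coincides with $X_s(\cdot,\gamma(s))$ on the lifespan of the latter.
\end{definition}

\begin{theorem}[Ambrosio-Colombo-Figalli]\label{thm:main}
Let $f\in L^\infty((0,T);L^1(\R^{2d}))$ be nonnegative, let $E_t$ be given by \eqref{eq:VP}, and
let $b_t=(v,E_t)$. Suppose that $f$ is
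\begin{itemize}
\item[(i)] a bounded distributional solution of \eqref{eq:CE}, or
\item[(ii)] a renormalized solution of \eqref{eq:CE}.
\end{itemize}
Modify $f_t$ on a negligible set of times so that $f_t$ in case (i), or $\arctan f_t$ in case
(ii), is weakly continuous; this is always possible. Then $b$ has a unique Maximal Regular Flow
starting at each $s\in[0,T]$, and:
\begin{itemize}
\item[(a)] for all $s,t\in[0,T]$, the map $X_s(t,\cdot):A_{s,t}\to A_{t,s}$ preserves $\Leb$ and
$$f_t(X_s(t,z))=f_s(z)\qquad\text{for a.e.\ }z\in A_{s,t};$$
\item[(b)] $f$ has a $\sigma$-finite Lagrangian representation; moreover $f$ in case (i), and
$\arctan f$ in case (ii), has a Lagrangian representation of finite mass;
\item[(c)] $f$ is a renormalized solution.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.2]{ACF} it is assumed that $f_t$ is weakly continuous, so in case (i) no
modification takes place. In case (ii) the proof given there is carried out on $\arctan f_t$. It
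thus uses the weak continuity of this function, and yields a finite representation of it. The
function $f$ itself is represented by a countable sum of finite measures
\cite[proof of Theorem 5.1, Step 3]{ACF}. These are the conclusions in (b).

If $|b|f\in L^1_\loc$, Proposition~\ref{prop:curves} gives a finite representation of $f$ in
case (ii) as well, and then $f_t$ is itself weakly continuous. We claim neither of these two
properties without that integrability. We also do not pursue the sharp bound on the mass of
$\eta$ stated in \cite[Theorem 5.1]{ACF}.
\end{remark}

\section{Vlasov-Poisson: proof of Theorem \ref{thm:main}}\label{sec:VP}

The coupling between $f$ and $E$ plays no role in the proof. From now on we only assume that
\begin{equation}\label{eq:field}
b_t(x,v)=(v,E_t(x)),\qquad E_t=K\ast\mu_t,\qquad |\mu_t|(\R^d)\le M,
\end{equation}
where $\mu_t$ is a Borel family of signed measures, and $E_t(x):=0$ where the convolution does
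not converge absolutely. For \eqref{eq:VP} we take $\mu_t=\sigma c_d\rho_t$. Since $K$ is
integrable in $B_1$ and bounded outside it,
\begin{equation}\label{eq:uloc}
\sup_{t,\,y}\int_{|x-y|<1}|E_t(x)|\,dx<\infty .
\end{equation}
In particular $b\in L^1_\loc$. We call a function $g$ \emph{invariant} if
$g_t(X_s(t,z))=g_s(z)$ for all $s,t\in[0,T]$ and a.e.\ $z\in A_{s,t}$.

\begin{theorem}\label{thm:linear}
Assume \eqref{eq:field}. For each $s\in[0,T]$ the field $b$ has a Maximal Regular Flow $X_s$,
which is unique up to a negligible set of points $z$. For all $s,t\in[0,T]$,
\begin{align}
X_s(t,\cdot)_\#(\Leb\res A_{s,t})&=\Leb\res A_{t,s},\label{eq:incompr}\\
X_t(\cdot,X_s(t,z))&=X_s(\cdot,z)\qquad\text{for a.e.\ }z\in A_{s,t}.\label{eq:group}
\end{align}
Every bounded, weakly continuous distributional solution of \eqref{eq:CE} is invariant.
\end{theorem}

\begin{proposition}\label{prop:curves}
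Assume \eqref{eq:field}, and let $g\ge0$ be an invariant Borel function with $g_t\in L^1_\loc$
for all $t$. Then $g$ has a $\sigma$-finite Lagrangian representation. If $g$ is bounded, it is
a distributional solution starting from $g_0$. If $\sup_t\|g_t\|_{L^1}<\infty$ and
$|b|g\in L^1_\loc$, then $g$ has a Lagrangian representation of finite mass.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w:=f$ in case (i) and $w:=\arctan f$ in case (ii). Then $w$ is a bounded distributional
solution. For $\varphi\in C^1_c(\R^{2d})$ the function $t\mapsto\int\varphi w_t$ has an
integrable derivative, so $w$ has a weakly continuous representative on $[0,T]$, with the same
initial datum. We use this representative, and in case (ii) we set $f_t:=\tan w_t$. The
functionals $\int w$ and $\int\tan w$ are convex and weakly lower semicontinuous, so the bound
on $\|f_t\|_{L^1}$ holds for every $t$.

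By Theorem~\ref{thm:linear} the flow exists, is unique, and preserves $\Leb$, and $w$ is
invariant. Hence every function of $w$ is invariant, which gives (a).
Proposition~\ref{prop:curves} applied to $f$ and to $w$ gives (b). Applied to
$\beta(f)+\|\beta\|_\infty$ it gives (c), because constants are solutions.
\end{proof}

\section{The Maximal Regular Flow: proof of Theorem \ref{thm:linear}}\label{sec:flow}

We write $\|\cdot\|_R$ for the norm of $L^1((0,T)\times B_R)$.

\subsection{The stability estimate}

\begin{lemma}\label{lem:kernel}
For every $\delta\in(0,1/e]$ there is a Borel function $G:(0,T)\times\R^d\to[0,\infty]$ such that
$$
|E_t(x)-E_t(y)|\le(\delta+|x-y|)\,\bigl(G_t(x)+G_t(y)\bigr),\qquad
\int_{|x|<R}G_t\,dx\le C(d,R)\,M\log\frac1\delta
$$
for all $t$, $x$, $y$, and $R$.
\end{lemma}

\begin{proof}
Let $k(x):=|x|^{1-d}(\delta+|x|)^{-1}$, with $k(0):=\infty$. For $0<|x|\le|y|$ we have
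$$
|K(x)-K(y)|\le\frac{C_d}{|x|^{d-1}}\min\Bigl\{1,\frac{|x-y|}{|x|}\Bigr\}
\le C_d\,(\delta+|x-y|)\,k(x).
$$
The first inequality follows from the mean value theorem if $|x-y|\le|x|/2$, and from
$|K(y)|\le|K(x)|=|x|^{1-d}$ otherwise. The second one is $\min\{1,p/a\}\le(\delta+p)/(\delta+a)$.
By symmetry, $|K(x)-K(y)|\le C_d(\delta+|x-y|)(k(x)+k(y))$ for all $x,y$. Translating and
integrating against $|\mu_t|$, we obtain the first assertion with $G_t:=C_d\,k\ast|\mu_t|$. The
second holds because $\int_{|x|<1}k\,dx=C\log(1+1/\delta)$ and $k\le1$ for $|x|\ge1$.
\end{proof}

Fix $s\in[0,T]$. We measure the distance between two curves up to the time when both have left
$B_R$: for $\gamma,\tilde\gamma\in\Cur$ let
$$
D_R(\gamma,\tilde\gamma):=\sup\bigl\{|\gamma(t)-\tilde\gamma(t)|\;:\;
\text{at least one of $\gamma$, $\tilde\gamma$ stays in $B_R$ on $[s,t]$}\bigr\}\in[0,\infty],
$$
with $\sup\emptyset=0$. This function is lower semicontinuous, hence Borel.

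\begin{proposition}\label{prop:stab}
Let $Y$ and $Z$ be Maximal Regular Flows, starting at $s$, of Borel fields
$c,\tilde c\in L^1_\loc$, and let both satisfy \eqref{eq:compr} with constant $L$. For $R>0$,
$0<r\le1$, and $\lambda\ge1$,
\begin{equation}\label{eq:stab}
\Bigl(\lambda^2-\log\frac\lambda r\Bigr)\,\Leb\bigl(\{D_R(Y,Z)>r\}\bigr)
\le CL\Bigl(\lambda+e^{\lambda^2}\bigl(\|c-b\|_{R+1}+\|\tilde c-b\|_{R+1}\bigr)\Bigr),
\end{equation}
where $C=C(d,R,T,M)$.
\end{proposition}

\begin{proof}
Let $\delta:=e^{-\lambda^2}$, let $G$ be as in Lemma~\ref{lem:kernel}, and set
$$
h_t(x,v):=1_{B_{R+1}}(x,v)\Bigl(\lambda+\frac{G_t(x)}{\lambda}
+\frac2\delta\bigl(|c_t-b_t|+|\tilde c_t-b_t|\bigr)(x,v)\Bigr).
$$
Take $z$ such that $Y(\cdot,z)=(x,v)$ and $Z(\cdot,z)=(\tilde x,\tilde v)$ are trajectories
through $z$ with $D_R(Y,Z)>r$. Stopping the two curves when their distance first reaches $r$, we
find $\tau$ such that $|Y(\tau,z)-Z(\tau,z)|=r$ and both curves stay in $B_{R+1}$ on $[s,\tau]$.
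On this interval consider
$$
q:=\lambda\,(\delta+|x-\tilde x|)+|v-\tilde v| .
$$
Then $q(s)=\lambda\delta$, $q(\tau)\ge r$, and
\begin{align*}
|\dot q|&\le\lambda|v-\tilde v|+|E_t(x)-E_t(\tilde x)|
+2\lambda\bigl(|c_t-b_t|(Y)+|\tilde c_t-b_t|(Z)\bigr)\\
&\le\bigl(h_t(Y)+h_t(Z)\bigr)\,q,
\end{align*}
where we used the lemma and the bounds $q\ge|v-\tilde v|$ and
$q\ge\lambda(\delta+|x-\tilde x|)\ge\lambda\delta$. Therefore
$$
\lambda^2-\log\frac\lambda r\le\log\frac{q(\tau)}{q(s)}
\le\int_0^T\bigl(h_t(Y(t,z))+h_t(Z(t,z))\bigr)\,dt .
$$
Integrate over all such $z$. By \eqref{eq:compr} the right-hand side gives at most
$2L\|h\|_{R+1}$, and \eqref{eq:stab} follows because $\int_{|x|<R+1}G_t\,dx\le C\lambda^2$.
\end{proof}

We use \eqref{eq:stab} by letting first the two errors tend to $0$ and then $\lambda\to\infty$.
This shows that, for every $R$,
\begin{equation}\label{eq:conv}
D_R(Y,Z)\to0\quad\text{in measure, as $c,\tilde c\to b$ in $L^1_\loc$ with $L$ fixed.}
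\end{equation}
For $c=\tilde c=b$ we get $D_R(Y,Z)=0$ a.e.\ for all $R$, so \emph{the Maximal Regular Flow of
$b$ is unique}.

\subsection{Smooth flows associated to a solution}

Let $u$ be a weakly continuous distributional solution of \eqref{eq:CE} with $1\le u\le2$. Let
$\chi_\eps$, $0<\eps<1$, be standard mollifiers on $\R^{2d}$, and set
$$
u^\eps_t:=u_t\ast\chi_\eps\in[1,2],\qquad
b^\eps_t:=\frac{(b_tu_t)\ast\chi_\eps}{u^\eps_t}.
$$

\begin{lemma}\label{lem:smooth}
As $\eps\to0$, $b^\eps\to b$ in $L^1_\loc$. The classical flow $Y^\eps_s$ of $b^\eps$ is defined
on all of $[0,T]$ and satisfies \eqref{eq:compr} with $L=2$. The measure
$(Y^\eps_s)_\#(u^\eps_s\Leb)$ on $\Cur$ does not depend on $s$.
\end{lemma}

\begin{proof}
The vector $b^\eps_t(z)$ is an average of $b_t(z-y)$ with weight at most $2\chi_\eps(y)$. Hence
$$
|b^\eps_t(z)-b_t(z)|\le2\int|b_t(z-y)-b_t(z)|\,\chi_\eps(y)\,dy,
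$$
which gives the convergence. By \eqref{eq:uloc}, $|b^\eps_t(z)|\le C_\eps(1+|z|)$ and the
derivatives of $b^\eps_t$ in $z$ are locally bounded, uniformly in $t$. So the flow is global.
Mollifying \eqref{eq:CE} gives $\partial_tu^\eps+\div(b^\eps u^\eps)=0$, and Liouville's formula
yields
\begin{equation}\label{eq:liouville}
Y^\eps_s(t,\cdot)_\#(u^\eps_s\Leb)=u^\eps_t\Leb .
\end{equation}
Since $1\le u^\eps\le2$, this implies \eqref{eq:compr} with $L=2$. Together with
$Y^\eps_s(\cdot,z)=Y^\eps_t(\cdot,Y^\eps_s(t,z))$ it also implies the last assertion.
\end{proof}

\subsection{Existence of the flow}

Fix $s$ and take $u\equiv1$, so that the flows $Y^\eps_s$ preserve $\Leb$ by
\eqref{eq:liouville}.

\step{Step 1: the limit curve.}
By \eqref{eq:conv} we can choose $\eps_k\downarrow0$ such that the flows $Y^k:=Y^{\eps_k}_s$
satisfy $\Leb(\{D_k(Y^k,Y^{k+1})>2^{-k}\})\le2^{-k}$. By the Borel-Cantelli lemma, for a.e.\ $z$
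there is $k_0\ge1$ such that $D_k(Y^k,Y^{k+1})\le2^{-k}$ for all $k\ge k_0$. Fix such a point
$z$. Then the following holds for $k\ge k_0$.
\begin{itemize}
\item[$(*)$] If some $Y^j$ with $j\ge k$ stays in $B_{k-1}$ on $[s,t]$, then for all $i\ge k$
the curve $Y^i$ stays in $B_k$, and $|Y^{i+1}-Y^i|\le2^{-i}$, on $[s,t]$.
\end{itemize}
This follows by induction on $i$, upwards and downwards from $j$, since
$\sum_{i\ge k}2^{-i}\le1$.

Let $J$ be the set of times $t$ for which $\sup_k\max_{[s,t]}|Y^k|<\infty$. It is an interval
containing $s$, and by $(*)$ the curves $Y^k$ converge uniformly on $[s,t]$ for each $t\in J$.
Define $X(t,z)$ to be their limit if $t\in J$, and $\infty$ otherwise. This is a Borel function
of $(t,z)$. For nonnegative $\varphi\in C_c(\R^{2d})$, Fatou's lemma gives
$$
\int\varphi(X(t,z))\,dz\le\liminf_k\int\varphi(Y^k(t,z))\,dz=\int\varphi\,dz,
$$
so $X$ satisfies \eqref{eq:compr} with $L=1$. In particular
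\begin{equation}\label{eq:length}
\int_0^T(1_{B_R}|b_t|)(X(t,z))\,dt<\infty\qquad\text{for a.e.\ $z$ and all $R$.}
\end{equation}

\step{Step 2: the differential equation.}
Let $c$ be a continuous vector field on $[0,T]\times\R^{2d}$. If $X$ stays in $B_R$ on $[s,t]$,
so does $Y^k$ for large $k$, and $\int_s^tc(Y^k)\to\int_s^tc(X)$. Using the equation for $Y^k$,
we get
$$
\Bigl|X(t,z)-z-\int_s^tb(X)\Bigr|
\le\liminf_k\int_0^T\bigl(1_{B_R}|b^{\eps_k}-c|\bigr)(Y^k)
+\int_0^T\bigl(1_{B_R}|b-c|\bigr)(X).
$$
The right-hand side does not depend on $t$. By Fatou's lemma its integral in $z$ is at most
$2\|b-c\|_R$, which can be made arbitrarily small. Hence, for a.e.\ $z$,
$X(t,z)=z+\int_s^tb(X)$ for all $t\in J$.

\step{Step 3: the endpoints.}
Let $\tau:=\sup J$. Suppose first that $X$ is bounded on $J\cap[s,T]$, say $|X|<k-1$ with
$k\ge k_0$. By $(*)$ the curve $Y^{k+2}$ stays in $B_k$ on this set. By continuity it stays in
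$B_{k+1}$ on $[s,\tau']$, where $\tau'=\min\{\tau+\theta,T\}$ for some $\theta>0$. Applying
$(*)$ with $k+2$ in place of $k$, we get $\tau'\in J$, and therefore $\tau=T\in J$.

Suppose instead that $X$ is unbounded on $J\cap[s,T]$, so that $\tau\notin J$. By
\eqref{eq:length} and Step 2, the part of the curve inside any ball has finite length. The curve
thus crosses each annulus only finitely many times, and $|X(t,z)|\to\infty$ as $t\uparrow\tau$.

The same alternative holds at $\inf J$. So $X(\cdot,z)\in\Cur$ for a.e.\ $z$, and $X_s:=X$,
redefined on a negligible set, is a Maximal Regular Flow of $b$.

\subsection{Bounded solutions are invariant}

Multiplying by a small constant and adding $3/2$, we may assume that the solution $u$ satisfies
$1\le u\le2$. Fix a compact interval $I\subset[0,T]$. For $s\in I$, let $m^u_s$ be the image of
$u_s\Leb$ under $z\mapsto X_s(\cdot,z)|_I$, after discarding the points $z$ for which this curve
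takes the value $\infty$. It is a measure on $C(I;\R^{2d})$, finite on bounded sets.

\step{Step 1: $m_s^u$ does not depend on $s\in I$.}
Let $\Psi$ be a bounded Lipschitz function on $C(I;\R^{2d})$ which vanishes on the curves that
leave some ball $B_R$. We regard it as a function on $\Cur$, equal to $0$ on the curves that
reach $\infty$ during $I$. If $Y^\eps_s$ are the smooth flows associated to $u$, then
$$
|\Psi(Y^\eps_s)-\Psi(X_s)|\le C\min\{1,D_R(Y^\eps_s,X_s)\},
$$
and both terms on the left vanish for $z\notin B_R$. Since $u^\eps_s\to u_s$ in $L^1_\loc$,
\eqref{eq:conv} gives
$$
\lim_{\eps\to0}\int\Psi(Y^\eps_s(\cdot,z))\,u^\eps_s(z)\,dz=\int\Psi\,dm^u_s .
$$
By Lemma~\ref{lem:smooth} the left-hand side does not depend on $s$. The functions $\Psi$
determine the measure, so the claim follows.

\step{Step 2: conclusion.}
Let $I=[s,t]$, and let $m:=m^1_s=m^1_t$ be the measure associated to $u\equiv1$. Computing its
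marginal at time $t$ in the two ways gives \eqref{eq:incompr}. For a general $u$, Step 1 reads
$$
u_s(\gamma(s))\,dm(\gamma)=u_t(\gamma(t))\,dm(\gamma).
$$
Thus $u_s(\gamma(s))=u_t(\gamma(t))$ for $m^1_s$-a.e.\ $\gamma$, which says that $u$ is
invariant.

Finally, let $I$ be any compact interval containing $s$ and $t$. The identity
$\gamma=X_t(\cdot,\gamma(t))|_I$ holds $m^1_t$-a.e., hence $m^1_s$-a.e. Using countably many
intervals $I$, we see that for a.e.\ $z\in A_{s,t}$ the two sides of \eqref{eq:group} agree on
the lifespan of $X_s(\cdot,z)$. Both are trajectories, the left one by \eqref{eq:incompr}. By
continuity they have the same lifespan, and so they are equal. This completes the proof of
Theorem~\ref{thm:linear}.\hfill$\square$

\section{Measures on curves: proof of Proposition \ref{prop:curves}}\label{sec:curves}

Let $U_t:=\{\gamma\in\Cur:\gamma(t)\ne\infty\}$, and let $t_1,t_2,\dots$ be distinct times, dense
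in $[0,T]$. The sets $\Gamma_j:=U_{t_j}\setminus\bigcup_{i<j}U_{t_i}$ form a partition of
$\bigcup_tU_t$.

\step{Step 1: the representation.}
The measure $\eta_s:=(X_s)_\#(g_s\Leb)$ is concentrated on trajectories in $U_s$. By
\eqref{eq:incompr}, \eqref{eq:group}, and the invariance of $g$,
$$
\eta_s\res U_t=(X_s)_\#(g_s\Leb\res A_{s,t})=(X_t)_\#(g_t\Leb\res A_{t,s})=\eta_t\res U_s .
$$
Therefore the $\sigma$-finite measure $\eta:=\sum_j\eta_{t_j}\res\Gamma_j$ satisfies
$$
\eta\res U_t=\sum_j\eta_t\res\Gamma_j=\eta_t\qquad\text{for every }t\in[0,T].
$$
So $\eta$ is a Lagrangian representation of $g$, concentrated on trajectories.

\step{Step 2: the equation.}
Let $\phi\in C^1_c([0,T)\times\R^{2d})$ and let $\gamma$ be a trajectory. The continuous function
$t\mapsto\phi_t(\gamma(t))$ vanishes outside a compact subinterval of the lifespan, so it is
absolutely continuous on $[0,T]$ and
$$
\phi_0(\gamma(0))+\int_0^T(\partial_t\phi_t+b_t\cdot\nabla\phi_t)(\gamma(t))\,dt=0 .
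$$
If $g$ is bounded, we can integrate with respect to $\eta$ and apply Fubini's theorem. This
gives \eqref{eq:weak} for $g$.

\step{Step 3: finite mass.}
Assume that $\|g_t\|_{L^1}\le N$ for all $t$ and that $|b|g\in L^1_\loc$. The mass of $\eta$ may
be infinite, since many short trajectories can come from infinity and return there. We reduce it
by joining, at infinity, trajectories whose lifespans are disjoint.

We choose recursively Borel sets $S_j\subset[0,3N]$ and Borel maps $\gamma_j:S_j\to\Cur$ which
push the Lebesgue measure on $S_j$ forward to $\eta\res\Gamma_j$. At stage $j$, call
$\omega\in[0,3N]$ \emph{busy at time $p$} if $\omega\in S_i$ and $\gamma_i(\omega)\in U_p$ for
some $i<j$. These points form a set of measure at most $\eta(U_p)\le N$. Consider the nearest
neighbours of $t_j$ among $t_1,\dots,t_{j-1}$, at most one on each side. Since
$\eta(\Gamma_j)\le N$, we can choose a set $S_j$ of measure $\eta(\Gamma_j)$ whose points are not
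busy at either neighbour. The map $\gamma_j$ exists because a finite Borel measure on a Polish
space is an image of the Lebesgue measure on any Borel subset of $\R$ of the same mass.

For a.e.\ $\omega$, the lifespans of the trajectories $\gamma_j(\omega)$ with $S_j\ni\omega$ are
pairwise disjoint. Indeed, let $i<j$, and let $p$ be the neighbour of $t_j$ on the side of
$t_i$. The lifespan of $\gamma_i(\omega)$ contains $t_i$, that of $\gamma_j(\omega)$ contains
$t_j$, and neither contains $p$. They are intervals, and $p$ lies between $t_i$ and $t_j$.

Let $\gamma(\omega)$ be the curve which equals $\gamma_j(\omega)$ on the lifespan of the latter,
for each $j$ with $S_j\ni\omega$, and equals $\infty$ at all other times. To see that it is
continuous, take a nonnegative $\varphi\in C^1_c(\R^{2d})$ equal to $1$ on $B_R$. A trajectory
$\gamma$ that meets $B_R$ satisfies
$1\le\varphi(\gamma(0))+\int_0^T|b_t\cdot\nabla\varphi|(\gamma(t))\,dt$, so
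$$
\eta(\{\gamma\text{ meets }B_R\})
\le\int\varphi g_0\,dz+\int_0^T\!\!\int|b_t\cdot\nabla\varphi|\,g_t\,dz\,dt<\infty .
$$
By the Borel-Cantelli lemma, for a.e.\ $\omega$ only finitely many of the curves
$\gamma_j(\omega)$ meet any given ball. Hence $\gamma(\omega)\in\Cur$.

The image of the Lebesgue measure on $[0,3N]$ under $\omega\mapsto\gamma(\omega)$ has mass $3N$.
Its marginals on $\R^{2d}$ are those of $\sum_j\eta\res\Gamma_j=\eta$. Whenever
$\gamma(\omega)$ is finite at time $s$, it coincides with some $\gamma_j(\omega)\in U_s$ on the
whole lifespan of that trajectory. It is therefore a Lagrangian representation of $g$ of finite
mass.\hfill$\square$

\end{document}
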